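\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\,d\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[The Morse index of concentration varifolds]{Energy concentration and the Morse index of singular limit varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

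\begin{abstract}
We prove that the Morse index is lower semicontinuous under energy concentration for the Ginzburg--Landau, abelian Higgs, Dirichlet and Yang--Mills energies above their critical dimensions. For the first two we bound the index of the limit varifold with respect to all ambient vector fields, including those which move its singular set, with no hypothesis on its regularity or density. Earlier index bounds concerned only the regular part. For harmonic maps and Yang--Mills connections we show that, on the region where the weak limit is smooth, its index plus the index of the blow-up locus is at most the lower limit of the indices. A coupled bound holds on the whole manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq 3$. This paper concerns sequences $\{u_k\}$ of smooth critical points, with bounded energy, of one of the functionals
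\begin{align}
E(u)&=\frac{1}{|\log\e|}\int_M \frac{|du|^2}{2}+\frac{(1-|u|^2)^2}{4\e^2}, && u:M\to\mathbb{C}, \tag{GL}\\
E(u)&=\int_M |D\phi|^2+\e^2|F_D|^2+\frac{(1-|\phi|^2)^2}{4\e^2}, && u=(\phi,D), \tag{AH}\\
E(u)&=\int_M |du|^2, && u:M\to N, \tag{HM}\\
E(u)&=\int_M |F_D|^2, && u=D. \tag{YM}
\end{align}
In the Ginzburg--Landau and abelian Higgs problems $\e=\e_k$ tends to zero. In (AH) the manifold is oriented, $\phi$ is a section of a Hermitian line bundle and $D$ is a unitary connection. In (HM) the target $N$ is any closed Riemannian manifold. In (YM) we take $n\geq5$, and $D$ is a connection on a fixed bundle with compact structure group. We put $d=n-4$ for (YM) and $d=n-2$ otherwise.

In each case part of the energy may concentrate on a set of dimension $d$. Along a subsequence the energy measures converge to
\begin{equation}\label{eq:limit}
e\dv+\|V\|,
\end{equation}
where $e\in L^1(M)$ and $V$ is a rectifiable $d$-varifold, which we call the \emph{concentration varifold}. This is due to Bethuel--Brezis--Orlandi, Cheng and Stern \cite{BBO,ChengAsym,Stern} for (GL), to Pigati--Stern \cite{PSHiggs} for (AH), to Lin \cite{Lin} for (HM), and to Tian \cite{Tian} for (YM). In the first two cases $V$ is stationary. In the last two, $e$ is the energy density of a weak limit $u$, and the first variations of $u$ and $V$ cancel \cite{LiTian,Tian}. Theorem \ref{thm:conv} gives the precise statements.

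It is natural to ask what $V$ inherits from a bound on the Morse index $\ind(u_k)$. For (AH), the study of sequences with bounded index was proposed in \cite[\S1]{PSHiggs}. Since $V$ may be singular, the appropriate notion of index is the one behind the stability theory of Lawson and Simons \cite{LawsonSimons}. For a smooth vector field $X$ with flow $\Phi_t$, let
\[
\delta^2V(X)=\frac{d^2}{dt^2}\bigg|_{t=0}\|(\Phi_t)_\#V\|(M).
\]
If $V$ is stationary in an open set $U$, we denote by $\ind(V;U)$ the index of this quadratic form on the fields with compact support in $U$, and we write $\ind(V)=\ind(V;M)$. Here the index of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite.

The usual way to compare the two indices is to move $u_k$ by the flow $\Phi_t$. The resulting \emph{second inner variations} do not converge to $\delta^2V(X)$, as Le found for the Allen--Cahn and Ginzburg--Landau energies \cite{LeInner,LeEigen}. For (GL) and (AH), when $e=0$, the limit is
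\begin{equation}\label{eq:error}
\delta^2V(X)+\frac12\int|h_X^\circ|^2\,d\|V\|,
\end{equation}
where $h_X^\circ$ is the trace-free part of the restriction of $L_Xg$ to the normal plane; see \cite{LeEigen,ChengInst,MarxKuo}. The extra term has the unfavorable sign. On the regular part of $V$ it can be removed by extending a normal field with zero normal derivative. Gaspar \cite{Gaspar} used such extensions to bound the index of Allen--Cahn interfaces of any multiplicity (see also Hiesmayr \cite{Hiesmayr}). In codimension two the same method gives the following result.

\begin{thm*}[Marx-Kuo \cite{MarxKuo}]
Let $\{u_k\}$ be critical points of \textup{(GL)} or \textup{(AH)} with index at most $p$. Suppose that $e=0$ and that, after normalization, $V$ is a finite sum of minimal submanifolds with integer multiplicities. Then the regular part of $V$ has index at most $p$.
\end{thm*}

For Allen--Cahn interfaces of bounded index the singular set is too small to affect the index. In higher codimension this can fail. For example, three half great circles in $S^3$ which meet at equal angles form a stationary varifold whose regular part is stable, although $\ind(V)\geq3$ by Lemma \ref{lem:sphere}. Moreover, for (GL) the function $e$ need not vanish and the density of $V$ need not be quantized \cite{PSQuant}. Our first result removes all these restrictions.

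\begin{mainthm}\label{thm:a}
Let $\{u_k\}$ be critical points of \textup{(GL)} or \textup{(AH)} with $\e_k\to0$, bounded energy, and concentration varifold $V$. Then
\[
\ind(V)\leq\liminf_k\ind(u_k).
\]
In particular, stable solutions concentrate on stable varifolds.
\end{mainthm}

For the Almgren--Pitts construction, an index bound with respect to ambient deformations was proved in every codimension by Gaudet and Talipov \cite{GaudetTalipov}. Theorem \ref{thm:a} does not require the solutions to come from a min-max scheme.

We turn to harmonic maps and Yang--Mills connections. In the critical dimensions, where energy concentrates at points, the behavior of the index under bubbling is well studied; see \cite{HirschLamm,DGR,GauvritLaurain}. For harmonic maps in higher dimensions, an index bound is known to pass to the weak limit and to force the stability of the bubbles \cite{Hsu,KarpukhinStern}. We are not aware of any bound for the index of the blow-up locus itself, in either problem.

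In the next statement $\ind(u;U)$ is the index of $u$ for variations with compact support in $U$, and $\delta^2E(u,X)$ is the second derivative at $t=0$ of the energy of $\Phi_{-t}^*u$.

\begin{mainthm}\label{thm:b}
Let $\{u_k\}$ be smooth critical points of \textup{(HM)} or \textup{(YM)} with bounded energy, weak limit $u$, and concentration varifold $V$. Let $p=\liminf_k\ind(u_k)$.
\begin{enumerate}
\item[(i)] If $u$ extends smoothly to an open set $U\subset M$, then $V$ is stationary in $U$ and
\[
\ind(u;U)+\ind(V;U)\leq p.
\]
\item[(ii)] With no regularity assumption on $u$, the quadratic form
\[
X\mapsto\delta^2E(u,X)+\delta^2V(X)
\]
has index at most $p$ on the space of all smooth vector fields on $M$.
\end{enumerate}
\end{mainthm}

For connections, the extension in (i) is understood up to gauge and may live on a different bundle. If the limit is smooth, (i) reads $\ind(u)+\ind(V)\leq p$. We do not claim additivity across the singular set of $u$, where only the sum of the two first variations is known to vanish. Nor do we address the regularity or the multiplicity of $V$.

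These theorems allow instability results for varifolds to be applied directly to the equations. We record two instances.

\begin{maincor}\label{cor:c}
\textup{(i)} Suppose that $M$ carries no nonzero stable stationary integral $(n-2)$-varifold. Then for each $E_0$ there is $\e_0>0$ such that every stable critical point of \textup{(AH)} with $\e<\e_0$ and energy at most $E_0$ has zero energy.

\textup{(ii)} In Theorem \ref{thm:b}, let $M$ be the round sphere, let $u$ be smooth, and let $V\neq0$. Then $p\geq\ind(u)+2$ for harmonic maps, and $p\geq\ind(u)+4$ for Yang--Mills connections. If equality holds, $V$ is a constant multiple of a great $d$-sphere.
\end{maincor}

The hypothesis of (i) holds for round spheres \cite{LawsonSimons} and for sufficiently pinched simply connected manifolds \cite{Howard}. For instability results on round spheres obtained directly from the equations, see \cite{ChengInst}.

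The main point of the proofs is that the extra term in \eqref{eq:error} can be removed without a tubular neighborhood. Along any rectifiable varifold there are small, uniformly Lipschitz vector fields $\xi_j$ whose derivatives converge to the normal projection. Replacing $X$ by $X-\nabla_{\xi_j}X$ cancels the normal derivative of $X$ in the limit. It preserves the tangential derivative and the contribution of the diffuse energy, and it is linear in $X$. A capacity argument then separates $V$ from the diffuse part.

\subsection*{Outline of the paper}
Section \ref{sec:conv} puts the four energies in a common form, states the compactness theorems we use, and identifies the concentrated part of the stress. Section \ref{sec:var} computes the second inner variation and its limit along the corrected fields. Theorems \ref{thm:a} and \ref{thm:b} and Corollary \ref{cor:c} are proved in Section \ref{sec:proofs}. The fields $\xi_j$ are constructed in the Appendix.

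\section{Convergence of energy and stress measures}\label{sec:conv}

Our notation for varifolds follows \cite{Simon}. For a rectifiable varifold $V$, we write $P=P(x)$ for the orthogonal projection onto its approximate tangent plane, and $P^\perp=I-P$. Symmetric $2$-tensors are identified with endomorphisms.

Let $\Lambda=\bigoplus_r\Lambda^rT^*M$, with the inner product for which the forms $e^{i_1}\wedge\dots\wedge e^{i_r}$, $i_1<\dots<i_r$, built from an orthonormal coframe are orthonormal. Each of our energies equals $\int_M|\omega|^2$, where $\omega=\omega(u)$ is a form of mixed degree with values in a Euclidean vector bundle. In the four cases, respectively, $\omega$ is
\[
\frac{1}{\sqrt{|\log\e|}}\Big(\frac{1-|u|^2}{2\e},\frac{du}{\sqrt2}\Big),\qquad
\Big(\frac{1-|\phi|^2}{2\e},D\phi,\e F_D\Big),\qquad du,\qquad F_D,
\]
with different entries taking values in orthogonal summands. Let $\omega^a\in\Lambda$ be the components of $\omega$ in an orthonormal frame of the bundle, and set
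\[
m(u)=\sum_a\omega^a\otimes\omega^a.
\]
This is a nonnegative symmetric endomorphism of $\Lambda$. It does not depend on the frame, and its trace is the energy density.

Every nonnegative symmetric endomorphism $m$ of $\Lambda_x$ can be written as $\sum_a\alpha^a\otimes\alpha^a$. For any bilinear form $b$, the sum $\sum_ab(\alpha^a,\alpha^a)$ depends only on $m$, and does so linearly. This applies to the \emph{stress tensor}
\begin{equation}\label{eq:stress}
T_m(v,w)=(\tr m)\langle v,w\rangle-2\sum_a\langle\iota_v\alpha^a,\iota_w\alpha^a\rangle.
\end{equation}
For a smooth critical point, $T_{m(u)}$ is the usual stress-energy tensor and is divergence free; see \eqref{eq:first}.

\begin{thm}[\cite{BBO,ChengAsym,Stern,PSQuant,PSHiggs,Lin,Nakajima,Tian}]\label{thm:conv}
Let $\{u_k\}$ be smooth critical points of one of the four functionals, with bounded energy. After passing to a subsequence, the energy measures converge to \eqref{eq:limit}, where $V$ is a rectifiable $d$-varifold supported in a compact set $\Sigma$ with $\cH^d(\Sigma)<\infty$. In addition:
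\begin{enumerate}
\item[(a)] For \textup{(GL)}, $e$ is smooth and $V$ is stationary.
\item[(b)] For \textup{(AH)}, $e=0$, the varifold $V/2\pi$ is stationary and integral, and $T_{m(u_k)}\dv\rightharpoonup P\,\|V\|$. The sets $\{|\phi_k|\leq1/2\}$ converge to $\spt\|V\|$ in the Hausdorff sense, and so are eventually empty if $V=0$.
\item[(c)] For \textup{(HM)} and \textup{(YM)}, $u_k$ converges smoothly on compact subsets of $M\setminus\Sigma$, up to gauge in the second case, to a solution $u$ with energy density $e$.
\end{enumerate}
\end{thm}

The form of (a) used here is stated in the introduction of \cite{PSQuant}, and (b) is \cite[Theorem 1.1 and Proposition 6.4]{PSHiggs}. In both cases $\Sigma=\spt\|V\|$, which has finite measure because the density of $V$ is bounded below on it.

Pass to a further subsequence along which the measures $m(u_k)\dv$ converge weakly. The limit is nonnegative and has trace \eqref{eq:limit}, so it is absolutely continuous with respect to that measure. Since $\|V\|$ is singular with respect to the volume, we have
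\begin{equation}\label{eq:m}
m(u_k)\dv\rightharpoonup m_0\dv+m_1\|V\|,\qquad \tr m_0=e,\qquad\tr m_1=1,
\end{equation}
with $m_0,m_1\geq0$. In case (c), $m_0=m(u)$ almost everywhere. The stress tensors of the $u_k$ are divergence free, and therefore
\begin{equation}\label{eq:stat}
\int\langle T_{m_0},\nabla Y\rangle\dv+\int\langle T_{m_1},\nabla Y\rangle\,d\|V\|=0
\end{equation}
for every smooth vector field $Y$.

The next fact is known in each of the four settings, and the trace argument is that of Ambrosio and Soner \cite{AmbrosioSoner}. We give a common proof.

\begin{prop}\label{prop:stress}
We have $T_{m_1}=P$ at $\|V\|$-almost every point.
\end{prop}

\begin{proof}
For (AH) this is part of Theorem \ref{thm:conv}(b). In the other cases $\omega$ has only components of degree $r\leq(n-d)/2$. An $r$-form satisfies $\sum_i|\iota_{e_i}\alpha|^2=r|\alpha|^2$, so $\tr T_{m(u_k)}\geq d\tr m(u_k)$. This inequality is linear in $m$. It passes to the limit and gives $\tr T_{m_1}\geq d$.

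Let $C$ be a smooth field of endomorphisms of $TM$. Apply \eqref{eq:stat} to $Y=C\xi_j$, with $\xi_j$ as in the Appendix. The derivatives $\nabla Y=(\nabla C)\xi_j+C\circ\nabla\xi_j$ are uniformly bounded, are supported in sets whose volume tends to zero, and converge to $CP^\perp$ in $L^2(\|V\|)$. Hence
\[
\int\langle T_{m_1}P^\perp,C\rangle\,d\|V\|=0.
\]
As $C$ is arbitrary, $T_{m_1}P^\perp=0$, and by symmetry $T_{m_1}=PT_{m_1}P$. By \eqref{eq:stress} the eigenvalues of $T_{m_1}$ are at most $1$. At most $d$ of them are nonzero and their sum is at least $d$, so $T_{m_1}=P$.
\end{proof}

\section{The second inner variation along a rectifiable varifold}\label{sec:var}

Let $X$ be a smooth vector field with flow $\Phi_t$, and let $u^t=\Phi_{-t}^*u$. In the gauge theories we lift the flow to the bundle by parallel transport along its orbits. The velocity of $u^t$ at $t=0$ is $-\cL_Xu$, where
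\[
\cL_Xu=du(X),\qquad \cL_X(\phi,D)=(D_X\phi,\iota_XF_D),\qquad \cL_XD=\iota_XF_D
\]
for maps, pairs and connections, respectively. In every case $\cL_Xu$ is linear in $X$ and is supported in $\spt X$.

For $m=\sum_a\alpha^a\otimes\alpha^a$ and an endomorphism $B$ of $T_xM$ near the identity, define
\[
f_m(B)=\det B\,\sum_a|(B^{-1})^*\alpha^a|^2.
\]
Let $B_t(x)$ be $d\Phi_t(x)$ followed by parallel transport back to $x$ along the orbit. Up to an isometry of the coefficient bundle, $\omega(u^t)=\Phi_{-t}^*\omega(u)$. A change of variables then gives
\begin{equation}\label{eq:change}
E(u^t)=\int_Mf_{m(u)}(B_t)\dv.
\end{equation}
Along an orbit, $J=d\Phi_t(v)$ satisfies $\frac{D}{dt}J=\nabla_JX$. Differentiating once more, we find
\[
B_0=I,\qquad\dot B_0=\nabla X,\qquad\ddot B_0=\nabla(\nabla_XX)+R_X.
\]
Here $\nabla X$ is the map $v\mapsto\nabla_vX$, and $R_Xv=R(X,v)X$ with the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

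An endomorphism $A$ acts on forms by the derivation $A\cdot\alpha=\sum_ie^i\wedge\iota_{Ae_i}\alpha$. The pull-back by $\exp(-tA)$ is the exponential of $-t$ times this derivation. The first two derivatives of $f_m(\exp tA)$ at $t=0$ are therefore $Df_m(A)=\langle T_m,A\rangle$ and
\begin{multline}\label{eq:hess}
D^2f_m(A,A)+\langle T_m,A^2\rangle=(\tr A)^2\tr m\\
+\sum_a\Big(2|A\cdot\alpha^a|^2+2\langle\alpha^a,A\cdot(A\cdot\alpha^a)\rangle-4(\tr A)\langle\alpha^a,A\cdot\alpha^a\rangle\Big),
\end{multline}
where $Df_m$ and $D^2f_m$ are taken at the identity. Put
\[
q_m(X,A)=D^2f_m(A,A)+\langle T_m,R_X\rangle.
\]
This expression is linear in $m$ and quadratic in $(X,A)$, and it satisfies
\begin{equation}\label{eq:bound}
|q_m(X,A)|\leq C(M)\,(\tr m)\,(|X|^2+|A|^2).
\end{equation}
Differentiating \eqref{eq:change}, we obtain the first and second inner variations
\begin{align}
\delta E(u,X)&=\int\langle T_{m(u)},\nabla X\rangle\dv,\label{eq:first}\\
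\delta^2E(u,X)&=\int q_{m(u)}(X,\nabla X)\dv+\delta E(u,\nabla_XX).\label{eq:second}
\end{align}
These formulas require only that $u$ have finite energy. If $u$ is a smooth critical point, then $\delta E(u,\cdot)=0$, and the second derivative of $E$ along a curve through $u$ is the Hessian $E''(u)$ evaluated on the velocity. Thus
\begin{equation}\label{eq:hessian}
E''(u)[\cL_Xu]=\int q_{m(u)}(X,\nabla X)\dv.
\end{equation}

For a varifold one replaces $f_m$ by the tangential Jacobian. This gives (compare \cite[\S9]{Simon}) $\delta V(X)=\int\langle P,\nabla X\rangle\,d\|V\|$ and
\begin{equation}\label{eq:area}
\delta^2V(X)=\int a_P(X,\nabla X)\,d\|V\|+\delta V(\nabla_XX),
\end{equation}
where
\[
a_P(X,A)=(\tr PA)^2-\tr(PAPA)+|P^\perp AP|^2+\langle P,R_X\rangle.
\]
The two integrands agree when $A$ vanishes on normal vectors.

\begin{lem}\label{lem:alg}
Let $m\geq0$ satisfy $\tr m=1$ and $T_m=P$. Then $q_m(X,AP)=a_P(X,A)$ for all $X$ and $A$.
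\end{lem}

\begin{proof}
Since $a_P(X,A)=a_P(X,AP)$, we may assume $A=AP$. Write $m=\sum_a\alpha^a\otimes\alpha^a$, and choose an orthonormal basis in which $e_1,\dots,e_d$ span the image of $P$. By \eqref{eq:stress},
\[
2\sum_a|\iota_v\alpha^a|^2=|P^\perp v|^2\quad\text{for every }v.
\]
In particular $\iota_{e_i}\alpha^a=0$ for $i\leq d$. For any form $\beta$ we have $A\cdot\beta=\sum_{i\leq d}e^i\wedge\iota_{Ae_i}\beta$, so
\[
\langle\alpha^a,A\cdot\beta\rangle=\sum_{i\leq d}\langle\iota_{e_i}\alpha^a,\iota_{Ae_i}\beta\rangle=0.
\]
The last two terms of \eqref{eq:hess} therefore vanish. The forms $\iota_{Ae_i}\alpha^a$ involve none of $e^1,\dots,e^d$, and hence
\[
2\sum_a|A\cdot\alpha^a|^2=2\sum_a\sum_{i\leq d}|\iota_{Ae_i}\alpha^a|^2=|P^\perp AP|^2.
\]
Finally, $\tr A=\tr PA$ and $\langle T_m,A^2\rangle=\tr(PAPA)$. Substituting in \eqref{eq:hess} proves the lemma.
\end{proof}

We can now pass to the limit with no extra term. For a sequence satisfying \eqref{eq:m}, define
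\[
Q(X)=\int q_{m_0}(X,\nabla X)\dv+\int a_P(X,\nabla X)\,d\|V\|.
\]

\begin{prop}\label{prop:limit}
Let $\xi_j$ be the fields of the Appendix, and set $X^j=X-\nabla_{\xi_j}X$. The map $X\mapsto X^j$ is linear, $\spt X^j\subset\spt X$, and for every smooth vector field $X$,
\[
\lim_{j\to\infty}\lim_{k\to\infty}E''(u_k)[\cL_{X^j}u_k]=Q(X).
\]
\end{prop}

\begin{proof}
The first two assertions are clear. For fixed $j$, the integrand in \eqref{eq:hessian} is a linear function of $m(u_k)$ with continuous coefficients. By \eqref{eq:m}, the limit in $k$ equals
\begin{equation}\label{eq:inner}
\int q_{m_0}(X^j,\nabla X^j)\dv+\int q_{m_1}(X^j,\nabla X^j)\,d\|V\|.
\end{equation}
As $j\to\infty$ we have $X^j\to X$ uniformly, and
\[
\nabla X^j=\nabla X\circ(I-\nabla\xi_j)-\nabla^2X(\,\cdot\,,\xi_j).
\]
These derivatives are uniformly bounded. Outside $\spt\xi_j$, whose volume tends to zero, $X^j$ coincides with $X$. By \eqref{eq:bound} and the integrability of $e$, the first term of \eqref{eq:inner} tends to $\int q_{m_0}(X,\nabla X)\dv$.

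In $L^2(\|V\|)$ we have $\nabla X^j\to\nabla X\circ P$. The second term of \eqref{eq:inner} thus tends to $\int q_{m_1}(X,\nabla X\circ P)\,d\|V\|$. By Proposition \ref{prop:stress} and Lemma \ref{lem:alg}, this equals $\int a_P(X,\nabla X)\,d\|V\|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:a} and \ref{thm:b}}\label{sec:proofs}

Let $p=\liminf_k\ind(u_k)$, which we may assume finite. Pass to a subsequence along which $\ind(u_k)=p$ and the conclusions of Section \ref{sec:conv} hold. We begin with two observations which apply to all four problems.

\subsection*{Transferring negative directions}
Let $W$ be a finite dimensional space of vector fields on which $Q$ is negative definite. On $W$, pointwise convergence of quadratic forms is uniform on the unit sphere. By Proposition \ref{prop:limit}, there is $j$ such that
\[
X\mapsto E''(u_k)[\cL_{X^j}u_k]
\]
is negative definite on $W$ for all large $k$. The linear map $X\mapsto\cL_{X^j}u_k$ is then injective on $W$. We have shown:
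\begin{itemize}
\item[$(*)$] For large $k$, the form $E''(u_k)$ is negative definite on a space of dimension $\dim W$, whose elements are supported in $\bigcup_{X\in W}\spt X$.
\end{itemize}
In particular, $Q$ has index at most $p$.

\subsection*{Removing the diffuse part}
The compact set $\Sigma$ has finite $\cH^{n-2}$-measure, so its $2$-capacity is zero \cite[\S4.7]{EvansGariepy}. Hence there are smooth functions $0\leq\eta_i\leq1$, equal to $1$ near $\Sigma$ and supported within distance $1/i$ of $\Sigma$, such that
\[
\int_M\eta_i^2+|\nabla\eta_i|^2\to0.
\]
Suppose that, in an open set $U$, the varifold $V$ is stationary and $e$ is locally bounded. Let $X$ have compact support in $U$. Then $\delta V(\nabla_XX)=0$, and $\eta_iX=X$ near $\spt\|V\|$. By \eqref{eq:area} and \eqref{eq:bound},
\begin{equation}\label{eq:cap}
|Q(\eta_iX)-\delta^2V(X)|\leq C\|X\|_{C^1}^2\Big(\sup_{\spt X}e\Big)\int_M\big(\eta_i^2+|\nabla\eta_i|^2\big)\to0.
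\end{equation}
Consequently, if $\delta^2V$ is negative definite on a finite dimensional space $W$ of such fields, then for large $i$ the space $\eta_iW$ has the same dimension and $Q$ is negative definite on it.

\begin{proof}[Proof of Theorem \ref{thm:a}]
By Theorem \ref{thm:conv}(a) and (b), $V$ is stationary and $e$ is bounded. We may therefore take $U=M$ in \eqref{eq:cap}, and $(*)$ gives $\ind(V)\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Here $m_0=m(u)$. By \eqref{eq:stat} and Proposition \ref{prop:stress},
\begin{equation}\label{eq:sum}
\delta E(u,Y)+\delta V(Y)=0
\end{equation}
for every smooth $Y$. Adding \eqref{eq:second} to \eqref{eq:area} and taking $Y=\nabla_XX$, we get
\[
\delta^2E(u,X)+\delta^2V(X)=Q(X).
\]
This proves (ii).

Suppose now that $u$ extends smoothly to $U$. The extension solves the Euler--Lagrange equation by continuity, so $V$ is stationary in $U$ by \eqref{eq:sum}. Also $e$ is locally bounded in $U$. Let $W_1$ be a finite dimensional space of variations of $u$ on which $E''(u)$ is negative definite. Let $W_2$ be a finite dimensional space of vector fields on which $\delta^2V$ is negative definite. All supports are taken to be compact in $U$. We must show that $\dim W_1+\dim W_2\leq p$.

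For $v\in W_1$ we have $(1-\eta_i)v\to v$ in $H^1$, and the coefficients of $E''(u)$ are bounded on $\spt v$. After replacing $W_1$ by $(1-\eta_i)W_1$ for a large $i$, we may assume that its elements are supported in a compact set $K\subset U\setminus\Sigma$.

Near $K$ the sequence converges smoothly. For harmonic maps, embed $N$ isometrically in a Euclidean space and let $v_k$ be the orthogonal projection of $v\in W_1$ onto $T_{u_k}N$. For connections, let $v_k$ be $v$ transported by the gauge transformation which realizes the convergence near $K$. In both cases $v_k$ is linear in $v$ and supported in $K$, and
\[
E''(u_k)[v_k]\to E''(u)[v].
\]
So for large $k$ the form $E''(u_k)$ is negative definite on a space of dimension $\dim W_1$ of variations supported in $K$.

Next choose $i$ so large that $\spt\eta_i$ misses $K$ and $X\mapsto Q(\eta_iX)$ is negative definite on $W_2$. By $(*)$, for large $k$ the form $E''(u_k)$ is also negative definite on a space of dimension $\dim W_2$ of variations supported in $\spt\eta_i$. Variations with disjoint supports are orthogonal for $E''(u_k)$. The form is therefore negative definite on the direct sum of the two spaces, which proves (i).
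\end{proof}

\begin{rem}
The same proofs compare the number of eigenvalues below any level $\lambda$. Normalize the $L^2$ norm of variations so that $\|\cL_Xu\|^2=2\int|\iota_X\omega|^2$. Subtract $\lambda\big((\tr m)|X|^2-T_m(X,X)\big)$ from $q_m$, and $\lambda|P^\perp X|^2$ from $a_P$. The bound \eqref{eq:bound} and Lemma \ref{lem:alg} continue to hold. Hence Theorems \ref{thm:a} and \ref{thm:b}(i) remain true for the indices of $E''-\lambda\|\cdot\|^2$ and of $\delta^2V(X)-\lambda\int|P^\perp X|^2\,d\|V\|$.
\end{rem}

For the corollary we need the varifold version of Simons' index estimate \cite{Simons}. The computation is that of \cite{LawsonSimons}.

\begin{lem}\label{lem:sphere}
Let $V\neq0$ be a stationary rectifiable $d$-varifold in the unit sphere $S^n$, with $1\leq d<n$. Then $\ind(V)\geq n-d$. If equality holds, $V$ is a constant multiple of a great $d$-sphere.
\end{lem}

\begin{proof}
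For $b\in\R^{n+1}$ let $\ell(x)=\langle b,x\rangle$ and $X=X_b=\nabla\ell$, so that $\nabla X=-\ell I$. Then
\[
a_P(X,\nabla X)=d(d-1)\ell^2+|PX|^2-d|X|^2.
\]
Stationarity, tested with $\ell X$, gives $\int|PX|^2\,d\|V\|=d\int\ell^2\,d\|V\|$. Hence
\[
\delta^2V(X_b)=-d\int|P^\perp X_b|^2\,d\|V\|.
\]
Let $Z\subset\R^{n+1}$ be the null space of this form, so that $\ind(V)\geq n+1-\dim Z$. For $\|V\|$-almost every $x$, the space $Z$ is contained in $\R x\oplus\operatorname{im}P(x)$, which has dimension $d+1$. This gives the inequality. In the case of equality the two spaces coincide, so $x\in Z$ almost everywhere. Then $V$ is supported in the great $d$-sphere $Z\cap S^n$, and the constancy theorem \cite[\S41]{Simon} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:c}]
Part (ii) follows from Lemma \ref{lem:sphere} and Theorem \ref{thm:b}(i) with $U=M$.

If (i) fails, there are stable critical points $(\phi_k,D_k)$ with $\e_k\to0$ and energy in $(0,E_0]$. Along a subsequence they have a concentration varifold, which is stable by Theorem \ref{thm:a} and hence zero. By Theorem \ref{thm:conv}(b), $\phi_k$ has no zeros for large $k$. In the trivialization given by $\phi_k/|\phi_k|$, write $\phi_k=\rho>0$ and $D_k=d-i\theta$. The energy becomes
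\[
\int_M|d\rho|^2+\rho^2|\theta|^2+\e_k^2|d\theta|^2+\frac{(1-\rho^2)^2}{4\e_k^2}.
\]
Criticality under scalings of $\theta$ gives $\theta=0$. Then $-2\e_k^2\Delta\rho=(1-\rho^2)\rho$. Evaluating at a maximum and at a minimum of $\rho$ shows that $\rho\equiv1$. The energy is thus zero, a contradiction.
\end{proof}

\appendix
\section*{Appendix}

The lemma below belongs to the family of Lusin type theorems for gradients which began with Alberti \cite{Alberti}. Results for general singular measures can be found in \cite{AlbertiMarchese,DeMasiMarchese}. The rectifiable case has a short direct proof.

\begin{lem*}
Let $V$ be a rectifiable $d$-varifold of finite mass in $M$, with $d<n$. There are smooth vector fields $\xi_j$ on $M$ such that
\begin{enumerate}
\item[(a)] $\sup|\xi_j|\to0$, and $\sup|\nabla\xi_j|$ is bounded independently of $j$;
\item[(b)] $\vol(\spt\xi_j)\to0$;
\item[(c)] $\nabla\xi_j\to P^\perp$ in $L^2(\|V\|)$.
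\end{enumerate}
\end{lem*}

\begin{proof}
We use operator norms. By rectifiability, $\|V\|$ is concentrated on countably many $d$-dimensional $C^1$ submanifolds $N_i$. At $\|V\|$-almost every $x\in N_i$, the map $P(x)$ is the projection onto $T_xN_i$. After subdividing, we may assume that $N_i=F_i^{-1}(0)$, where $F_i:O_i\to\R^{n-d}$ is $C^1$ on an open set and the $n-d$ singular values of $dF_i$ lie in $[1/2,2]$. The bundle map
\[
G_i=dF_i^*(dF_i\,dF_i^*)^{-1}:O_i\times\R^{n-d}\to TO_i
\]
is continuous and has norm at most $2$. The composition $G_i\circ dF_i$ is the orthogonal projection onto $(\ker dF_i)^\perp$.

Fix a smooth map $\psi:\R^{n-d}\to\R^{n-d}$, supported in the unit ball, with $\psi(y)=y$ near $0$. Let $\delta\in(0,1)$. Choose finitely many pairwise disjoint compact sets $K_i\subset N_i$ such that $G_i\circ dF_i=P^\perp$ on $K_i$ and
\[
\|V\|\Big(M\setminus\bigcup_iK_i\Big)<\delta.
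\]
Choose $\chi_i\in C_c^\infty(O_i;[0,1])$, equal to $1$ near $K_i$, with pairwise disjoint supports. Choose also smooth bundle maps $\tilde G_i$ with $|\tilde G_i-G_i|\leq\delta$ on $\spt\chi_i$. For $s>0$ define the $C^1$ vector field
\[
\xi=\sum_i\chi_i\,\tilde G_i\big(s\,\psi(F_i/s)\big).
\]
As $s\to0$ with all other choices fixed, we have $\xi=O(s)$ and
\[
\nabla\xi=\sum_i\chi_i\,\tilde G_i\circ D\psi(F_i/s)\circ dF_i+O(s),
\]
uniformly on $M$. The sum has norm at most $6\sup|D\psi|$. On $K_i$ it equals $\tilde G_i\circ dF_i$, which is within $2\delta$ of $P^\perp$. The support of $\xi$ lies in the union of the compact sets $\spt\chi_i\cap\{|F_i|\leq s\}$, which decrease to a set of zero volume.

We take $s$ small and then approximate $\xi$ in $C^1$ by a smooth field with slightly larger support. The resulting field satisfies
\[
|\xi|\leq\delta,\qquad|\nabla\xi|\leq6\sup|D\psi|+1,\qquad\vol(\spt\xi)\leq\delta,
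\]
and $|\nabla\xi-P^\perp|\leq3\delta$ outside a set of $\|V\|$-measure less than $\delta$. Letting $\delta$ tend to zero along a sequence gives (a), (b) and (c).
\end{proof}

\end{document}
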